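\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Conformal Bayesian Computation with Exact Coverage\\ from Finitely Many Draws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conformal Bayes has coverage $1-\alpha$ when its posterior integrals are exact, but the guarantee is lost when they are computed by add-one-in importance sampling. The best existing repair guarantees $1-2\alpha$ and uses draws from $n$ further posteriors. We obtain $1-\alpha$ from the original posterior sample alone. The guarantee holds for every model, for any number of independent draws, and within each group of a hierarchical model. The method costs the same order of computation as add-one-in and converges to exact conformal Bayes. For bounded likelihoods it needs the minimax number of draws, up to a constant, even in comparison with methods that have no guarantee. Exact coverage and convergence also hold for a single Metropolis-type chain with an arbitrary starting point, if its transition densities are used. Lower bounds show that no valid method based on the draws alone can converge uniformly over models, or converge at all if it must allow for chains of unknown mixing time.
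\end{abstract}

\section{Introduction}

Suppose that a model with likelihood $f_\theta(y\mid x)$ and prior $\pi$ has been fitted to observations $Z_i=\{Y_i,X_i\}$, $i=1,\ldots,n$, and that the fit is available as draws $\theta^{(1:T)}$ from $\pi(\theta\mid Z_{1:n})$. For $\alpha\in(0,1)$, we wish to turn these draws into a prediction set with
\begin{equation}\label{eq:coverage}
\PP\{Y_{n+1}\in \widehat C_\alpha(X_{n+1})\}\ge 1-\alpha
\end{equation}
whenever $Z_{1:n+1}$ is exchangeable, however wrong the model may be.

\citet{Fong2021} approach this problem through \emph{conformal Bayes} (CB), which is full conformal prediction with the posterior predictive density as the score. They avoid refitting by `add-one-in' (AOI) importance sampling. Their Proposition~1 gives coverage within each group of a partially exchangeable dataset, provided that the score is invariant to permutations of that group. The exact score has this invariance. The computed score does not, since the draws have seen the training points and not the test point. As they acknowledge, the computed sets are therefore valid only up to Monte Carlo error. We will see that this error can account for all of the coverage.

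In this paper we prove the conclusion of their proposition for a set that is computed from $T$ draws. Our method, \emph{symmetrized conformal Bayes} (SCB), has two steps. A rejection step converts the draws into a sample whose law does not reveal which observation is the test point. The number of accepted draws still reveals this, so a second step ranks the observations in a way that remains valid wherever the sample is cut off. The results are as follows.
\begin{itemize}
\item With independent draws, SCB satisfies \eqref{eq:coverage} for every $T$. No boundedness, moment or stability condition is needed (Theorem~\ref{thm:valid}). The same holds within groups (Theorem~\ref{thm:group}).
\item SCB converges to exact CB (Theorem~\ref{thm:accuracy}). For bounded likelihoods, requiring validity changes the minimax number of draws by at most a constant factor (Theorem~\ref{thm:minimax}).
\item Validity and convergence extend to one Metropolis-type chain, with no assumption on its mixing time or starting point (Theorem~\ref{thm:mcmc}).
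\end{itemize}
One would like more: a valid method that takes the draws of an arbitrary sampler and approximates CB uniformly well. Section~\ref{sec:examples} shows that both parts of this wish are impossible. It also finds, up to a constant factor, how many draws are needed to exclude an isolated outlier.

\subsection{Background}

Conformal prediction is developed in \citet{Vovk2005}. Bayesian scores were proposed by \citet{Melluish2001} and \citet{Wasserman2011}, and their optimality is studied by \citet{Hoff2023}; see \citet{Deliu2025} for a review. Grouped data are treated by \citet{Dunn2020}, \citet{Bersson2024} and \citet{Mallick2026}. Refitting can be avoided by reserving a calibration set, as in the finite-sample method of \citet{Moslemi2026}. It can also be avoided by assuming stability \citep{Ndiaye2022,Lee2025} or by enforcing stability through differential privacy \citep{Cho2026}.

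The closest work is the tournament correction of \citet{Bhattacharyya2026}, which extends the jackknife+ argument of \citet{Barber2021}. Their corrected AOI set has coverage at least $1-2\alpha$. An inflated version has coverage at least $1-\alpha-3\sqrt{\nu}$ if a stability condition fails with probability at most $\nu$. The correction uses draws from each of the $n$ posteriors that omit one training point, and they employ rejection sampling as a shortcut for producing these. Their framework also covers non-Bayesian approximations, which ours does not. For the Bayesian problem we remove both the factor of two and the additional posteriors.

Several of our tools are borrowed. Rejection sampling goes back to \citet{vonNeumann1951}. Comparing upper and lower bounds on conformity scores appears in \citet{Ndiaye2022}, where the bounds must contain the exact scores. Our intervals resemble the confidence sequences of \citet{Darling1967}, but validity will not require them to contain anything in particular. For Markov chains we use the splitting of \citet{Nummelin1978} and \citet{Athreya1978}, in the retrospective form of \citet{Mykland1995}.

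\section{Symmetrized Conformal Bayes}

\subsection{Full Conformal Prediction and Add-One-In}

Put $N=n+1$ with $n\ge1$. For a candidate response $y$, let $z=(z_1,\ldots,z_N)$ consist of the training data followed by $z_N=\{y,X_{n+1}\}$. Write $f_i(\theta)\in[0,\infty)$ for the likelihood of $z_i$. All functions are taken to be measurable. The prior may be improper, but the training posterior is assumed to be proper almost surely. Define
\[
p=\int f_N(\theta)\,\pi(d\theta\mid Z_{1:n}),\qquad
\mu(d\theta)\propto\prod_{i=1}^N f_i(\theta)\,\pi(d\theta),\qquad
\sigma_i=\int f_i\,d\mu .
\]
Thus $p$ is the predictive density of the candidate, $\mu$ is the augmented posterior, and $\sigma_i$ is the CB score. The exact rank and the exact CB set are
\[
r(y)=\frac1N\,\#\{i:\sigma_i\le\sigma_N\},\qquad C_\alpha(X_{n+1})=\{y:r(y)>\alpha\}.
\]
AOI replaces $\sigma_i$ by $\sum_t f_N(\theta^{(t)})f_i(\theta^{(t)})/\sum_t f_N(\theta^{(t)})$.

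Until Section~\ref{sec:mcmc}, the draws are i.i.d.\ from $\pi(\theta\mid Z_{1:n})$ given $Z_{1:N}$. As usual, coverage refers to the set defined for all $y$, and restricting to a grid is a separate approximation.

\subsection{Symmetrizing the Posterior Sample}

Define the \emph{envelope} $M(\theta)=\max_{i\le N}f_i(\theta)$. If the likelihood is bounded by a known constant $B$, we may use $M\equiv B$ instead. Accept each draw with probability $f_N(\theta)/M(\theta)$, with $0/0=0$. The training posterior is proportional to $\prod_{i\le n}f_i\,d\pi$, so the accepted draws $\omega_1,\omega_2,\ldots$ are i.i.d.\ from
\begin{equation}\label{eq:Q}
Q_z(d\theta)\ \propto\ \frac{\prod_{i=1}^N f_i(\theta)}{M(\theta)}\,\pi(d\theta).
\end{equation}
This law is unchanged when $z$ is permuted. The envelope need not be bounded in $\theta$, because we can undo it by reweighting. After $k$ acceptances we estimate the scores by
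\begin{equation}\label{eq:est}
\widehat\sigma_i(k)=\frac{\sum_{l\le k}M(\omega_l)f_i(\omega_l)}{\sum_{l\le k}M(\omega_l)}.
\end{equation}

Let $K_T$ be the number of acceptances among $T$ draws. Its law depends on which point is being tested, so the estimates $\widehat\sigma_i(K_T)$ need not be exchangeable. We therefore attach a closed interval $I_i$ to each observation and only ever shrink it. Fix \emph{widths} $\varepsilon_1,\varepsilon_2,\ldots\in[0,\infty]$ in advance, and start from $I_i(0)=[0,\infty)$. At the $k$th acceptance, let $\widetilde\sigma_i$ be the point of $I_i(k-1)$ nearest to $\widehat\sigma_i(k)$, and set
\begin{equation}\label{eq:update}
I_i(k)=I_i(k-1)\cap[\widetilde\sigma_i-\varepsilon_k,\ \widetilde\sigma_i+\varepsilon_k].
\end{equation}
This interval contains $\widetilde\sigma_i$ and so is never empty. The rank of observation $i$ at stage $k$ is
\begin{equation}\label{eq:rank}
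r_i(k)=\frac1N\,\#\{h:\inf I_h(k)\le\sup I_i(k)\}.
\end{equation}
Algorithm~\ref{alg:scb} collects these steps. A candidate for which no draw is accepted has rank $1$ and is kept.

\begin{algorithm}[h]
\DontPrintSemicolon
Input $Z_{1:n}$, $X_{n+1}$, draws $\theta^{(1:T)}$, independent uniforms $U_{1:T}$, widths $(\varepsilon_k)$ and level $\alpha$\;
\For{\textnormal{each candidate} $y$}{
Set $k=0$ and $I_i(0)=[0,\infty)$ for all $i$\;
\For{$t=1,\ldots,T$}{
\If{$U_tM(\theta^{(t)})<f_N(\theta^{(t)})$}{
Increase $k$ by one and set $\omega_k=\theta^{(t)}$\;
Update the estimates by \eqref{eq:est} and the intervals by \eqref{eq:update}\;}}
Store $\widehat r_T(y)=r_N(k)$\;}
Return $\widehat C_\alpha^T(X_{n+1})=\{y:\widehat r_T(y)>\alpha\}$\;
\caption{Symmetrized Conformal Bayes}\label{alg:scb}
\end{algorithm}

We state the validity argument abstractly, because it will be used again when the accepted objects are pieces of a Markov chain.

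\begin{lemma}\label{lem:nested}
Let $Z_{1:N}$ be exchangeable. Suppose that, given $Z_{1:N}=z$, the objects $\omega_1,\omega_2,\ldots$ are i.i.d.\ from a law $Q_z$ that is invariant to permutations of $z$. Suppose that $\widehat\sigma_i(k)$ is a function of $z$ and $\omega_{1:k}$, that $I_i(0)$ is a nonempty closed interval determined by $z$, and that permuting $z$ permutes these quantities in the same way. Then
\[
\PP\{r_N(k)\le\alpha\text{ for some }k\ge0\}\le\lfloor\alpha N\rfloor/N .
\]
The bound also holds if, on a permutation-invariant set of $z$, no objects are produced and only $k=0$ is used.
\end{lemma}

\begin{proof}
Let $A_k=\{i:r_i(k)\le\alpha\}$. If $A_k$ is nonempty, choose $i\in A_k$ with the largest $\sup I_i(k)$. Every $h\in A_k$ satisfies
\[
\inf I_h(k)\le\sup I_h(k)\le\sup I_i(k),
\]
so $|A_k|\le Nr_i(k)\le\alpha N$. The intervals shrink, so the ranks are nonincreasing in $k$ and $A_0\subseteq A_1\subseteq\cdots$. Hence $A=\bigcup_kA_k$ has at most $\lfloor\alpha N\rfloor$ elements, for every $z$ and every sequence of objects.

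Let $e_i(z)=\PP(i\in A\mid Z_{1:N}=z)$, so that $\sum_ie_i(z)\le\lfloor\alpha N\rfloor$. Swapping $z_i$ and $z_N$ leaves $Q_z$ unchanged and swaps the corresponding intervals. It therefore turns $e_N$ into $e_i$. By exchangeability,
\[
\EE\, e_N(Z_{1:N})=\frac1N\sum_i\EE\, e_i(Z_{1:N})\le\frac{\lfloor\alpha N\rfloor}{N}.
\]
Where no objects are produced, the same argument applies with $A=A_0$.
\end{proof}

\begin{theorem}[Exact coverage]\label{thm:valid}
Let $Z_{1:n+1}$ be exchangeable. For every likelihood, prior and sequence of widths,
\[
\PP\left\{Y_{n+1}\in\widehat C^T_\alpha(X_{n+1})\text{ for all }T\ge1\right\}\ge1-\alpha .
\]
\end{theorem}

\begin{proof}
Take $y=Y_{n+1}$. The mass of the right side of \eqref{eq:Q} is symmetric in $z$. It is almost surely finite, being at most $\int\prod_{i\le n}f_i\,d\pi$. If it is zero, nothing is accepted. Otherwise the accepted members of an infinite sequence of draws are i.i.d.\ from $Q_z$, and permuting $z$ permutes the estimates \eqref{eq:est}. Since $\widehat r_T(Y_{n+1})=r_N(K_T)$, Lemma~\ref{lem:nested} applies.
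\end{proof}

In particular, with the widths fixed, the user may inspect the set before deciding whether to draw more samples.

The simplest choice of widths is to \emph{commit at $K$}: take $\varepsilon_k=\infty$ for $k<K$ and $\varepsilon_K=0$. The rank is then the ordinary rank of $\widehat\sigma_N(K)$ if $K_T\ge K$, and is $1$ otherwise.

The set can also be forced to be bounded. For real responses, fix a threshold $L$. If one $|y_i|$ is strictly larger than $L$ and than all the others, start that observation at $I_i(0)=\{-1\}$. Lemma~\ref{lem:nested} still applies. When $\alpha\ge1/N$, every $y$ with $|y|>\max(L,|Y_1|,\ldots,|Y_n|)$ is then excluded. For a fixed candidate this screen is inactive once $L$ is large, so letting $L\to\infty$ with $T$ preserves the convergence in Theorem~\ref{thm:accuracy}(a) below.

\subsection{Accuracy and Computational Complexity}

For each test covariate and a grid of $n_{\rm grid}$ candidates, SCB needs $T(n+n_{\rm grid})$ likelihood evaluations and $\mathcal O(n_{\rm grid}Tn)$ arithmetic operations. These are the costs of AOI. It remains to ask how large $T$ must be. We fix the data and the candidate, so probabilities in this subsection refer only to the simulation.

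\begin{theorem}[Convergence]\label{thm:accuracy}
Suppose that $0<p<\infty$ and that every $\sigma_i$ is finite.

\textnormal{(a)} Let $k_T\to\infty$ with $k_T/T\to0$. With budget $T$, use widths such that $\varepsilon_k=\infty$ for $k<k_T$ and $\varepsilon_{k_T}\to0$. Then almost surely, for all large $T$,
\[
\frac{1+\#\{i:\sigma_i<\sigma_N\}}{N}\ \le\ \widehat r_T(y)\ \le\ r(y).
\]
In particular, $\widehat r_T(y)=r(y)$ eventually if no training score is tied with $\sigma_N$.

\textnormal{(b)} Suppose that $f\le B$, and take $M\equiv B$. For $\delta\in(0,1)$ put $\ell=\log\{2N(1+\log_2T)/\delta\}$. Let $\varepsilon_k=B\sqrt{\ell/(2k)}$ for $k=1,2,4,\ldots$, and $\varepsilon_k=\infty$ otherwise. With probability at least $1-\delta-e^{-Tp/(8B)}$,
\[
r(y)\ \le\ \widehat r_T(y)\ \le\ \frac1N\,\#\left\{i:\sigma_i\le\sigma_N+4B\sqrt{\frac{2B\ell}{Tp}}\right\}.
\]
\end{theorem}

\begin{proof}
(a) The acceptance probability is $a=p\int M^{-1}d\mu\in(0,1]$. Hence $K_T/T\to a$ almost surely, and $K_T\ge k_T$ eventually. By \eqref{eq:Q},
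\[
\EE_{Q_z}(Mf_i)\big/\EE_{Q_z}(M)=\sigma_i,
\]
and both expectations are finite. The strong law gives $\widehat\sigma_i(k)\to\sigma_i$. From stage $k_T$ onwards, $I_i$ is a nonempty subset of the interval with center $\widehat\sigma_i(k_T)$ and radius $\varepsilon_{k_T}$. Both endpoints of $I_i(K_T)$ therefore tend to $\sigma_i$. For large $T$, the count in \eqref{eq:rank} includes $N$ and every $i$ with $\sigma_i<\sigma_N$, and excludes every $i$ with $\sigma_i>\sigma_N$.

(b) Now $Q_z=\mu$, and $\widehat\sigma_i(k)$ is an average of $k$ independent variables in $[0,B]$. By Hoeffding's inequality \citep{Hoeffding1963} and a union bound, with probability at least $1-\delta$ we have $|\widehat\sigma_i(k)-\sigma_i|\le\varepsilon_k$ for all $i$ and all $k\le T$. On this event $\sigma_i\in I_i(k)$ for all $k\le T$, by induction. Indeed, projecting $\widehat\sigma_i(k)$ onto an interval that contains $\sigma_i$ cannot increase its distance from $\sigma_i$. This gives $\widehat r_T(y)\ge r(y)$.

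Next, $K_T$ is binomial with mean $Tp/B$. The Chernoff bound gives $K_T>Tp/(2B)$ except with probability $e^{-Tp/(8B)}$. The largest power of two not exceeding $K_T$ is then greater than $Tp/(4B)$. Each final interval thus has length at most $2w$, where $w=B\sqrt{2B\ell/(Tp)}$. Consequently $\inf I_i\le\sup I_N$ implies $\sigma_i\le\sigma_N+4w$.
\end{proof}

On a finite grid without ties, part (a) shows that SCB and exact CB eventually return the same set. The widths in part (b) do not depend on $p$, so a single run adapts to every candidate.

To compare with other methods, call a rule \emph{black-box} if it may use the data, the candidate, the likelihood family, the $T$ draws and independent randomness, but has no other access to the prior. Both AOI and SCB are black-box. Let $\mathcal P(n,\rho,\Delta)$ be the class of models, training sets and candidates for which
\[
f\le1,\qquad p\ge\rho,\qquad |\sigma_i-\sigma_N|\ge\Delta\quad\text{for all }i\le n .
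\]

\begin{theorem}[Minimax number of draws]\label{thm:minimax}
Let $0<\rho\le1/2$, $0<\Delta\le1/16$ and $0<\delta\le1/4$.

\textnormal{(a)} Let SCB use $M\equiv1$ and commit at $K=\lceil2\Delta^{-2}\log(2n/\delta)\rceil$. If $T\ge2K/\rho$, it returns $r(y)$ with probability at least $1-\delta$ throughout $\mathcal P(n,\rho,\Delta)$.

\textnormal{(b)} Any black-box rule that returns $r(y)$ with probability at least $1-\delta$ throughout $\mathcal P(n,\rho,\Delta)$ requires
\[
T\ge\frac{\log\{1+n/(4\delta)\}}{700\,\rho\Delta^2}.
\]
This holds whether or not the rule has a coverage guarantee.
\end{theorem}

\begin{proof}
For (a), the Chernoff bound gives $\PP(K_T<K)\le e^{-T\rho/8}\le e^{-K/4}\le\delta/2$. Under $\mu$, the difference $f_i-f_N$ lies in $[-1,1]$ and its mean has absolute value at least $\Delta$. By Hoeffding's inequality, an average of $K$ copies is zero or has the wrong sign with probability at most $e^{-K\Delta^2/2}\le\delta/(2n)$. A union bound over $i\le n$ finishes the proof. Part (b) is proved in Appendix~\ref{app:lower}.
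\end{proof}

Since $\log(2x)\le3\log(1+x/4)$ for $x\ge4$, the two bounds agree up to an absolute constant. The minimax number of draws is of order $\log(n/\delta)/(\rho\Delta^2)$, with or without the requirement of exact coverage.

\section{Partial Exchangeability and Hierarchical Models}

Now let the data $Z=\{Z_{i,j}\}$ fall into groups $j=1,\ldots,J$ of sizes $n_j$, and suppose that we wish to predict a new member of group $j$. Partial exchangeability means that the joint law is invariant to permutations within each group. Write $Z_{-j}$ for the data outside group $j$.

A hierarchical model has a parameter $\eta=(\theta_{1:J},\phi,\tau)$ with an arbitrary joint prior. Here $\theta_j$ is specific to group $j$, $\phi$ is a hyperparameter and $\tau$ is shared. The likelihood in group $j$ is $f_{\theta_j,\tau}(y\mid x)$. Take $T$ independent draws from $\pi(\eta\mid Z)$. For group $j$, run Algorithm~\ref{alg:scb} with $N=n_j+1$ and
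\[
f_i(\eta)=f_{\theta_j,\tau}(Y_{i,j}\mid X_{i,j})\quad(i\le n_j),\qquad f_N(\eta)=f_{\theta_j,\tau}(y\mid X_{n_j+1,j}).
\]
The envelope and the ranks involve only group $j$. The same draws serve every group, and they carry the information that is shared between groups.

\begin{theorem}[Exact coverage within groups]\label{thm:group}
Suppose that $\{Z,Z_{n_j+1,j}\}$ is partially exchangeable. For every hierarchical model and every sequence of widths, almost surely,
\[
\PP\left\{Y_{n_j+1,j}\in\widehat C^T_{\alpha_j}(X_{n_j+1,j})\text{ for all }T\ge1\ \middle|\ Z_{-j}\right\}\ge1-\alpha_j .
\]
The conclusions of Theorem~\ref{thm:accuracy} hold, under its hypotheses, for the hierarchical posterior predictive scores.
\end{theorem}

\begin{proof}
Given $Z_{-j}$, the observations $Z_{1:n_j+1,j}$ are exchangeable. Define the measure
\[
\pi_j(d\eta)=\pi(d\eta)\prod_{j'\ne j}\prod_{i\le n_{j'}}f_{\theta_{j'},\tau}(Y_{i,j'}\mid X_{i,j'}),
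\]
which is fixed by the conditioning. Then $\pi(d\eta\mid Z)\propto\prod_{i\le n_j}f_i(\eta)\,\pi_j(d\eta)$. Apply Theorems~\ref{thm:valid} and~\ref{thm:accuracy} with $\pi_j$ as the prior.
\end{proof}

This is the guarantee of \citet[Proposition~1]{Fong2021}, with the exact posterior integrals replaced by any finite sample.

\section{Draws from a Markov Chain}\label{sec:mcmc}

If the joint law of the draws is within total variation distance $\xi$ of that of an independent sample, Theorem~\ref{thm:valid} gives coverage at least $1-\alpha-\xi$. Usually $\xi$ is unknown. We now avoid it altogether by applying the rejection step to whole excursions of the chain.

Let $\theta\in\mathbb R^d$. For a training set $D$, let $u_D$ be the unnormalized posterior density, and assume that the prior density and the likelihood are positive. The chain proposes $\theta'$ from a density $g_D(\theta,\theta')>0$ and moves there with probability $b_D(\theta,\theta')\in(0,1)$. Put $a_D=g_Db_D$. We assume detailed balance, $u_D(\theta)a_D(\theta,\theta')=u_D(\theta')a_D(\theta',\theta)$, and a minorization
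\begin{equation}\label{eq:minor}
a_D(\theta,\theta')>s_D(\theta)\,\nu_D(\theta')\qquad\text{for all }\theta,\theta'.
\end{equation}
Here $s_D>0$, and $\nu_D\ge0$ is positive exactly on a fixed closed ball $S$. All of these are prespecified functions of $D$ that do not depend on its order. The starting point may depend on $D$ in any way.

If $a_D$ is continuous, we can always take $\nu_D=1_S$ and $s_D(\theta)=\frac12\min_{\theta'\in S}a_D(\theta,\theta')$. For a random walk with a symmetric, continuous, positive increment density $g$, there is an explicit choice. Let $b_D=u_D(\theta')/\{u_D(\theta)+u_D(\theta')\}$, the rule of \citet{Barker1965}. For any $c>0$, the inequality $(c+u)(c+u')>c(u+u')$ gives \eqref{eq:minor} with
\[
s_D(\theta)=\frac{c\,\min_{\theta'\in S}g(\theta'-\theta)}{c+u_D(\theta)},\qquad
\nu_D(\theta')=\frac{1_S(\theta')\,u_D(\theta')}{c+u_D(\theta')}.
\]
The Metropolis rule multiplied by $\kappa\in(0,1)$ is also covered, with $\kappa s_D$ in place of $s_D$. That chain can be produced from ordinary Metropolis output by inserting, before each step, a geometric number of fresh proposals that are automatically declined.

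Run the chain once on $D=Z_{1:n}$, recording its proposals. Mark each move $\theta\to\theta'$ with probability $s_D(\theta)\nu_D(\theta')/a_D(\theta,\theta')$, and discard everything before the first mark. The marks cut the remainder into \emph{tours}. A tour $\omega$ starts at the destination $\theta_1$ of a marked move and ends at the state $\theta_L$ from which the next marked move is made. It records $\theta_1$, the intervening proposals $\theta^*_1,\ldots,\theta^*_{L-1}$, and whether each was taken. Appendix~\ref{app:tours} shows that the tours are i.i.d.\ with density
\begin{equation}\label{eq:tour}
q_D(\omega)=\nu_D(\theta_1)\,s_D(\theta_L)\prod_{l=1}^{L-1}
\begin{cases}
a_D(\theta_l,\theta_l^*)-s_D(\theta_l)\nu_D(\theta_l^*)&\text{if }\theta^*_l\text{ was taken},\\
g_D(\theta_l,\theta_l^*)-a_D(\theta_l,\theta_l^*)&\text{otherwise}.
\end{cases}
\end{equation}

For a candidate $y$, let $q_h$ be \eqref{eq:tour} with $D$ equal to $z$ without $z_h$, and let $m=\min_{h\le N}q_h$. These are evaluated on the recorded tours, so no further chain is run. Accept a completed tour with probability $m(\omega)/q_N(\omega)$. In place of \eqref{eq:est}, use
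\begin{equation}\label{eq:tourest}
\widehat\sigma_i(k)=\frac{\sum_{k'\le k}G_{f_i}(\omega_{k'})}{\sum_{k'\le k}G_1(\omega_{k'})},
\qquad
G_v(\omega)=\sum_{h=1}^N\frac{q_h(\omega)}{m(\omega)}\sum_{l=1}^Lf_h(\theta_l)\,v(\theta_l).
\end{equation}
The intervals and ranks are formed as before. Now $T$ counts iterations, and $K_T$ counts the accepted tours completed by iteration $T$.

\begin{theorem}[Exact coverage from one chain]\label{thm:mcmc}
Under the conditions above, the coverage statements of Theorems~\ref{thm:valid} and~\ref{thm:group} hold for every starting point. The conclusion of Theorem~\ref{thm:accuracy}(a) also holds under its hypotheses, provided that the $N$ posteriors obtained by deleting one point of $z$ are proper.
\end{theorem}

\begin{proof}
Each $q_h$ is positive exactly when $\theta_1\in S$, so $m$ has the same support and $0<\int m\le1$. The accepted tours of an infinite run are i.i.d.\ from $Q_z\propto m$. Permuting $z$ permutes the functions $q_h$. It therefore fixes $Q_z$ and permutes the estimates \eqref{eq:tourest}. Lemma~\ref{lem:nested} gives coverage. That lemma bounds the chance of exclusion at any stage, so the dependence of $K_T$ on the tour lengths is irrelevant. For grouped data, condition on $Z_{-j}$ and delete points only from group $j$.

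For convergence, let $\pi_{-h}$ be the posterior without $z_h$. Appendix~\ref{app:tours} shows that tours with density $q_h$ have a finite mean length $\lambda_h$, and that for $v\ge0$,
\begin{equation}\label{eq:kac}
\int q_h(\omega)\sum_{l=1}^Lv(\theta_l)\,d\omega=\lambda_h\int v\,d\pi_{-h}.
\end{equation}
Also $f_h\,d\pi_{-h}=p_h\,d\mu$, where $p_h=\int f_h\,d\pi_{-h}\in(0,\infty)$. Hence
\[
\EE_{Q_z}G_v=\frac{\sum_h\lambda_hp_h}{\int m}\int v\,d\mu .
\]
The strong law gives $\widehat\sigma_i(k)\to\sigma_i$ and $K_T/T\to\lambda_N^{-1}\int m>0$. The proof of Theorem~\ref{thm:accuracy}(a) used only these two facts.
\end{proof}

A chain that mixes badly may therefore give a large set, but it cannot give an invalid one.

\section{Examples and Lower Bounds}\label{sec:examples}

\subsection{Linear Regression}

The uncorrected method can fail completely, even in a well-specified model. \citet{Bhattacharyya2026} observed undercoverage in simulations as the dimension approaches $n$. The following calculation gives the limiting case.

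\begin{proposition}\label{prop:aoi}
Let $\theta$ and $X_1,\ldots,X_N$ be independent $\mathcal N(0,I_N)$ vectors, and let $Y_i\sim\mathcal N(\theta^\top X_i,\tau^2)$ independently given these. Fit this model with $\tau$ known. For any $n$, $T$ and $\alpha\ge1/N$, the coverage of AOI tends to zero as $\tau\to0$.
\end{proposition}

\begin{proof}
Each pair $(\theta^{(t)},Z_{1:n})$ has the law of $(\theta,Z_{1:n})$. Every training residual $Y_i-X_i^\top\theta^{(t)}$ is therefore $\mathcal N(0,\tau^2)$.

Let $v$ be a unit vector orthogonal to $X_1,\ldots,X_n$, chosen as a function of them. It is an eigenvector of the posterior covariance $\Sigma$ with eigenvalue $1$. Given $Z_{1:n}$ and $X_N$, the test residual $Y_N-X_N^\top\theta^{(t)}$ is centered normal with variance
\[
2X_N^\top\Sigma X_N+\tau^2\ge2(v^\top X_N)^2,
\]
where $v^\top X_N\sim\mathcal N(0,1)$. With probability tending to one, all $nT$ training residuals are below $\sqrt\tau$ in absolute value and all $T$ test residuals are above it. Then $f_N(\theta^{(t)})<f_i(\theta^{(t)})$ for all $t$ and all $i\le n$, so the AOI rank is $1/N$.
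\end{proof}

\subsection{Outliers and Slowly Mixing Chains}

SCB is cautious about candidates whose likelihood is very small, since it accepts few draws for them. The next example shows that some caution is unavoidable. From the draws alone, an outlier can look exactly like a typical point under an overfitted posterior.

Let $y$ and $\theta$ take values in $\{1,\ldots,N\}$, with no covariates. For $\gamma\in(0,1)$, set
\[
f_\theta(y)=\frac{\gamma}{n+\gamma}\quad\text{if }y=\theta,\qquad f_\theta(y)=\frac1{n+\gamma}\quad\text{otherwise}.
\]
Let $Y_{1:N}$ be a uniformly random permutation of $1,\ldots,N$. Suppose that the prior is a point mass at $i$ and that $Y_N=i$. Then every draw equals $i$, and the exact rank is $r(i)=1/N$. For a black-box rule, let $\psi_i$ be the probability of excluding $y=i$ in this situation, and put $\bar\psi=N^{-1}\sum_i\psi_i$. Exact CB excludes $i$ whenever $\alpha\ge1/N$.

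\begin{proposition}\label{prop:barrier}
\textnormal{(a)} Suppose that a black-box rule using $T$ independent draws satisfies \eqref{eq:coverage} for every prior. Then
\[
\bar\psi\ \le\ \min_{1\le k\le N}\frac{\alpha N}{k}\{1+(k-1)\gamma\}^T\ \le\ e\alpha\max(1,N\gamma T).
\]
\textnormal{(b)} Suppose that the rule also satisfies \eqref{eq:coverage} whenever the draws form a stationary, reversible, irreducible chain targeting the posterior. Then $\bar\psi\le\alpha(1+n\gamma)$, whatever the value of $T$.
\end{proposition}

\begin{proof}
Take the prior to be uniform on a set $H$ of size $k$. If $Y_N=i\in H$, the training data contain every other member of $H$. The posterior probability of $\theta=i$ is thus $\{1+(k-1)\gamma\}^{-1}$. When all draws equal $i$, the rule has the same input as under the point mass at $i$. Hence
\[
\alpha\ge\frac1N\sum_{i\in H}\psi_i\{1+(k-1)\gamma\}^{-T}.
\]
Averaging over $H$ gives the first inequality of (a). Choosing $k=\min\{N,\lceil1/(\gamma T)\rceil\}$ gives the second.

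For (b), take $k=N$. Use the stationary chain that makes a fresh posterior draw with probability $\beta$ and otherwise stays where it is. Given $Y_N=i$, all $T$ draws equal $i$ with probability at least $(1-\beta)^{T-1}/(1+n\gamma)$. Repeat the argument and let $\beta\to0$.
\end{proof}

There are three consequences.
\begin{itemize}
\item Take $k=N$ in (a) and let $\gamma\to0$. The bound tends to $\alpha$, so for fixed $T$ no valid black-box rule approximates CB uniformly over models.
\item Take $\alpha=1/N$ and $k=2$. A rank that is valid at all levels, and is exact with probability $3/4$ under each point mass, requires $\gamma T\ge\log(3/2)$. SCB accepts each draw with probability $\gamma$ here, and by committing at $K=1$ it returns the exact rank with probability $1-(1-\gamma)^T$. This is the right order.
\item If $\gamma<(1-\alpha)/(\alpha n)$, part (b) rules out convergence as $T\to\infty$. Some information about the sampler, such as that used in Theorem~\ref{thm:mcmc}, is necessary.
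\end{itemize}

For a single level $\alpha$, part (a) leaves open the exclusion of an outlier with only about $1/(\alpha N\gamma)$ draws. This can be achieved, in any model.

\begin{proposition}\label{prop:tail}
Fix $\gamma_0\in(0,1)$. Exclude $y$ if, at each of $T$ independent posterior draws,
\[
\gamma_0\max_{i\le N}f_i\ \le\ f_N\ <\ \min_{i\le n}f_i .
\]
For exchangeable data, the probability of excluding $Y_{n+1}$ is at most $\{1+1/(\gamma_0T)\}/N$.
\end{proposition}

\begin{proof}
Let $E_i$ be the set of $\theta$ where $f_i$ is the unique smallest likelihood and is at least $\gamma_0$ times the largest. These sets are disjoint. Let $\pi_{-i}$ be the posterior without $z_i$, let $V_i$ be its normalizing constant, and put $x_i=\pi_{-i}(E_i)$. By exchangeability, the probability of exclusion is $N^{-1}\EE\sum_ix_i^T$.

Relabel so that $V_1\ge\cdots\ge V_N$. For $i<h$,
\[
\pi_{-h}(E_i)=\frac{V_i}{V_h}\int_{E_i}\frac{f_i}{f_h}\,d\pi_{-i}\ \ge\ \gamma_0x_i .
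\]
With $S_h=x_1+\cdots+x_h$, disjointness gives $x_h\le1-\gamma_0S_{h-1}$. Define $\varphi(s)$ to be $1$ for $s<0$, to be $(1-\gamma_0s)^{T-1}$ for $0\le s<1/\gamma_0$, and to be $0$ otherwise. Since $\varphi$ is nonincreasing and $x_h\le1$,
\[
\sum_hx_h^T\le\sum_hx_h\,\varphi(S_{h-1})\le\sum_h\int_{S_{h-1}}^{S_h}\varphi(s-1)\,ds\le1+\frac1{\gamma_0T}.\qedhere
\]
\end{proof}

If $T(\alpha N-1)>1$, the choice $\gamma_0=1/\{T(\alpha N-1)\}$ gives a rule that is valid at level $\alpha$. In the example it has $\bar\psi=1$ once $\gamma T\ge1/(\alpha N-1)$. For $2/N\le\alpha<1/e$, Proposition~\ref{prop:barrier} shows that $\bar\psi=1$ requires $\gamma T\ge1/(e\alpha N)$. The threshold is therefore of order $1/(\alpha N)$.

\section{Discussion}

We have shown that Monte Carlo error in conformal Bayes can be made to affect only the size of the prediction set and never its validity. This needs no data splitting and no further posterior simulation. It applies to hierarchical models, and for bounded likelihoods it loses only a constant factor in the minimax number of draws.

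There are limitations. The results are theoretical, and we have not compared set sizes numerically with AOI or the tournament correction. When the posterior overfits badly, as in Proposition~\ref{prop:aoi}, SCB will keep most candidates. A method with access to further posteriors may then be more informative. Theorem~\ref{thm:mcmc} needs computable transition densities and is useful only when tours are short. It does not cover adaptively tuned Hamiltonian samplers, such as those used by \citet{Fong2021}, and Proposition~\ref{prop:barrier}(b) shows that no treatment of them can rest on stationarity and reversibility alone. Finally, SCB and the rule of Proposition~\ref{prop:tail} can be combined by dividing $\alpha$ between them. We do not know a single rule that both converges to CB at level $\alpha$ and attains the optimal outlier threshold.

\appendix

\section{Proof of the Minimax Lower Bound}\label{app:lower}

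We prove Theorem~\ref{thm:minimax}(b) by the standard $\chi^2$ comparison with a mixture of alternatives; see \citet[Chapter~2]{Tsybakov2009}.

Take binary responses, covariates $x\in\{1,\ldots,N\}$ and parameters $\theta\in(0,1)^N$, with $f_\theta(1\mid x)=\theta_x$. Let $z_i$ have response $1$ and covariate $i$, so that $f_i(\theta)=\theta_i$. Put $b=8\Delta\le1/2$. For $s\in\{-1,1\}^n$, let $\mu_s$ be the equal mixture of a point mass at $(\rho,\ldots,\rho)$ and the law of
\[
\left(\tfrac12+\tfrac14\xi_1,\ \ldots,\ \tfrac12+\tfrac14\xi_n,\ \tfrac12\right),
\]
where the $\xi_i$ are independent signs with means $s_ib$. Use the prior proportional to $\mu_s(d\theta)/\prod_i\theta_i$.

The augmented posterior is then $\mu_s$, and $\sigma_i-\sigma_N=s_ib/8=s_i\Delta$. The training posterior is proportional to $\mu_s(d\theta)/\theta_N$. It has the same two components, and gives the second the weight $w=2\rho/(1+2\rho)$. Moreover
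\[
p=\Big(\int\theta_N^{-1}\,d\mu_s\Big)^{-1}=w\in[\rho,2\rho].
\]
All of these problems therefore belong to $\mathcal P(n,\rho,\Delta)$, and they differ only in the prior.

Let $P_0$ be the law of the $T$ draws when every $s_i=1$. Let $P_i$ be their law when only $s_i=-1$, and put $\bar P=n^{-1}\sum_{i=1}^nP_i$. The exact rank is $1/N$ under $P_0$ and $2/N$ under each $P_i$. For one draw, the likelihood ratio $\Lambda_i$ of alternative $i$ to the null equals $1$ on the first component and $(1-b\xi_i)/(1+b\xi_i)$ on the second. Thus $\EE_0\Lambda_i\Lambda_h=1$ for $i\ne h$, and
\[
\EE_0\Lambda_i^2=1+\frac{4wb^2}{1-b^2}\le1+700\rho\Delta^2 .
\]
It follows that
\[
\chi^2:=\EE_0\left(\frac{d\bar P}{dP_0}-1\right)^2\le\frac{\exp(700\rho\Delta^2T)-1}{n}.
\]

Independent randomness can be appended to the draws without changing $\chi^2$. Let $F$ be the event that the rule returns a value other than $1/N$. Then $P_0(F)\le\delta$ and $\bar P(F)\ge1-\delta$. By the Cauchy--Schwarz inequality,
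\[
\tfrac12\le1-2\delta\le\bar P(F)-P_0(F)\le\sqrt{\chi^2\delta}.
\]
Hence $\exp(700\rho\Delta^2T)\ge1+n/(4\delta)$, as claimed. \qed

\section{Derivation of the Tour Law}\label{app:tours}

The facts in this appendix are standard in the theory of split chains, and we include proofs for completeness. Drop the subscript $D$ and write $\Pi$ for the posterior. Put $\bar\nu=\nu/\int\nu$ and $\bar s=s\int\nu$. By \eqref{eq:minor}, $0<\int\nu<\infty$ and $0<\bar s<1$.

From the state $\theta$, a marked move to $\theta'$ has sub-probability density $s(\theta)\nu(\theta')=\bar s(\theta)\bar\nu(\theta')$. The destination of a marked move therefore has law $\bar\nu$, independently of the past. An unmarked move has density $a-s\nu$, and a declined proposal has density $g-a$. To obtain the density of a tour, multiply the initial density $\bar\nu(\theta_1)$, the $L-1$ factors for unmarked steps, and the probability $\bar s(\theta_L)$ of a final mark. This gives \eqref{eq:tour}. The dominating measure is Lebesgue measure on $\theta_1$ and the proposals, together with counting measure on the length and the decisions. It does not depend on $D$.

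Let $R$ be the sub-probability kernel of unmarked steps. Detailed balance makes $\Pi$ invariant, so $\Pi=\Pi R+\Pi(\bar s)\,\bar\nu$. Iterating,
\[
\Pi=\Pi R^t+\Pi(\bar s)\sum_{l=0}^{t-1}\bar\nu R^l .
\]
The measures $\Pi R^t$ thus decrease to a finite measure $\Pi_\infty$ with $\Pi_\infty R=\Pi_\infty$. Since $R(\theta,\mathbb R^d)=1-\bar s(\theta)<1$ everywhere, $\Pi_\infty=0$. Hence
\[
\sum_{l\ge0}\bar\nu R^l=\frac{\Pi}{\Pi(\bar s)}.
\]
The left side is the expected occupation measure of a tour. This proves \eqref{eq:kac} with mean length $1/\Pi(\bar s)<\infty$. In particular, tours are finite almost surely.

Finally, $\Pi R^t(\mathbb R^d)\to0$ and $\Pi$ has a positive density. A mark therefore occurs almost surely from Lebesgue-almost every starting point. From an arbitrary starting point the chain eventually moves, because $a>0$, and its first destination has a density. So a mark occurs almost surely from every starting point, and the tours that follow form an infinite i.i.d.\ sequence. \qed

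\end{document}
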